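\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{pro}[Th]{Proposition}
\newtheorem{coro}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[Th]{Definition}
\newtheorem{rk}[Th]{Remark}
\DeclareMathOperator{\tsr}{tsr}

\begin{document}

\title[Stable rank of inclusions: a short proof]
{A short proof of the Osaka--Teruya theorem on topological stable rank of inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L08}

\begin{abstract}
Let $A$ be a unital, tsr boundedly divisible C*-algebra with $\tsr(A)=1$,
and let $B$ be an extension of $A$ of index-finite type and depth 2.
H.~Osaka and T.~Teruya proved that $B$ is tsr boundedly divisible and
$\tsr(B)\le 2$. We prove this in a few lines: one application of the open
mapping theorem replaces the chain of stable rank estimates used until now.

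By a separate argument we also show that the theorem remains true without
the hypotheses of depth 2 and $\tsr(A)=1$.
\end{abstract}

\maketitle

\section{Introduction}

M.~Rieffel (\cite{rf1}) attached to each C*-algebra $A$ a noncommutative
dimension, its topological stable rank $\tsr(A)$. He computed it for matrix
algebras over $A$, and showed that a crossed product by $\mathbb Z$ raises
it by at most one. For a finite group $G$, B.~Blackadar (\cite{bl2}) asked
whether $\tsr(A\rtimes_\alpha G)=1$ whenever $A$ is a unital AF algebra.

H.~Osaka and T.~Teruya approached this question through the index theory of
Y.~Watatani (\cite{wata}). Their main theorem (\cite[Theorem 5.1]{ot1})
concerns an inclusion $1\in A\subset B$ of index-finite type and depth 2.
It says that if $A$ is tsr boundedly divisible and $\tsr(A)=1$, then $B$ is
tsr boundedly divisible and $\tsr(B)\le2$. This covers all crossed products
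of UHF algebras by finite groups.

The difficulty is to bound $\tsr(pBp)$ independently of the projection
$p\in A$. The basic construction $B_2$ has stable rank one, so one wants to
descend from $pB_2p$ to its subalgebra $pBp$. In \cite{ot1} this is done by
first going further up. Depth 2 gives a quasi-basis for $pBp\subset pB_2p$
whose size $n$ does not depend on $p$. One forms the basic construction of
this new inclusion, bounds its stable rank by an estimate for finitely
generated extensions, realizes it as a full corner of $M_n(pBp)$, applies
Blackadar's estimate for full corners (\cite{bl1}), and reads Rieffel's
matrix formula backwards. The result is $\tsr(pBp)\le 2n^2-2n+1$. Sharper
estimates along the same route give $n^2-n+1$
(\cite[Proposition 3.1]{ot2}, \cite[Corollary 2.3]{jopt}), and the
generalizations in \cite{os} and \cite{not} use the same tools.

In this paper we descend directly. From \cite{ot1} we keep the reduction to
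corners, and the observation that $B_2$ is generated over $B$ by elements
$u_1,\dots,u_n$ commuting with $A$. The new point is that the map
\[
(pBp)^n\longrightarrow pB_2p,\qquad (b_1,\dots,b_n)\longmapsto\sum_i u_ib_i,
\]
is open, and that a tuple with invertible image generates $pBp$ as a left
ideal. Hence $\tsr(pBp)\le n$. We need no index theory for the compressed
inclusion, no estimate for extensions, and no estimate for full corners.

Sections 2 and 3 contain the definitions and the standard facts we use.
The proof of the theorem is in section 4. Section 5 is a supplement, on
which that proof does not depend. There we show that
$\tsr(B)\le\tsr(A)+1$ for every inclusion of index-finite type in which $A$
has no finite dimensional representation, and we deduce that depth 2 and
$\tsr(A)=1$ can both be omitted from the theorem.

\section{Topological stable rank}

All C*-algebras in this paper are unital. The notation $1\in A\subset B$
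means that $A$ and $B$ have the same unit.

\begin{df}
We write $Lg_n(A)$ for the set of $(a_1,\dots,a_n)\in A^n$ such that
$\sum_i c_ia_i=1$ for some $c_1,\dots,c_n\in A$. The \emph{topological
stable rank} $\tsr(A)$ is the smallest $n$ for which $Lg_n(A)$ is dense in
$A^n$, and is $\infty$ if there is no such $n$.
\end{df}

We have $\tsr(A)=1$ exactly when the invertible elements are dense in $A$
(\cite[Proposition 3.1]{rf1}). We use two other classical facts.

\begin{Th}\label{basic}
Let $A$ be a unital C*-algebra.
\begin{enumerate}
\item $\tsr(M_k(A))=\lceil(\tsr(A)-1)/k\rceil+1$ for every $k\ge1$.
\item If $\tsr(A)=1$, then $\tsr(pAp)=1$ for every non-zero projection
$p\in A$.
\end{enumerate}
\end{Th}

\begin{proof}
Part (1) is \cite[Theorem 6.1]{rf1}. We recall the usual proof of (2). Put
$q=1-p$. Given $a\in pAp$, take an invertible $x\in A$ close to $a+q$. Then
$qxq$ is invertible in $qAq$, and the Schur complement
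$pxp-pxq(qxq)^{-1}qxp$ is invertible in $pAp$ and close to $a$.
\end{proof}

\section{C*-index theory}

The constructions in this section are due to Watatani (\cite{wata}).

Let $1\in A\subset B$, and let $E\colon B\to A$ be a faithful conditional
expectation. We say that $E$, or the inclusion, is of \emph{index-finite
type} if there are $v_1,\dots,v_m\in B$ with
\begin{equation}\label{qb}
b=\sum_{i=1}^m v_iE(v_i^*b)=\sum_{i=1}^mE(bv_i)v_i^*\qquad(b\in B).
\end{equation}
The family $\{(v_i,v_i^*)\}$ is called a \emph{quasi-basis}.

In this case $B$ is complete for the inner product $E(x^*y)$, and so is a
right Hilbert $A$-module. The algebra $B$ acts on this module by left
multiplication, and $e_1\colon x\mapsto E(x)$ is a projection commuting
with $A$. The \emph{basic construction} $B_2=C^*(B,e_1)$ equals the linear
span of $Be_1B$, and consists of all adjointable operators on the module.
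The map $b\mapsto(E(v_i^*b))_i$ identifies the module with $qA^m$, where
$q$ is the projection $[E(v_i^*v_j)]$. Thus (\cite[Lemma 3.3.4]{wata})
\begin{equation}\label{corner}
B_2\cong qM_m(A)q .
\end{equation}

The \emph{dual conditional expectation} $E_2\colon B_2\to B$ is again of
index-finite type (\cite[Proposition 2.3.4]{wata}); we shall not need its
formula. Repeating the construction gives an algebra $B_3=C^*(B_2,e_2)$ of
operators on $B_2$, where $e_2(x)=E_2(x)$. The inclusion $1\in A\subset B$
has \emph{depth 2} if
\[
(A'\cap B_2)\,e_2\,(A'\cap B_2)=A'\cap B_3 .
\]
The left side may be read as a linear span or as a closed linear span. Our
proof covers both readings.

\section{Topological stable rank of inclusions of depth 2}

Our aim is the following theorem of Osaka and Teruya.

\begin{Th}\label{main}
Let $1\in A\subset B$ be of index-finite type and depth 2. If $A$ is tsr
boundedly divisible and $\tsr(A)=1$, then $B$ is tsr boundedly divisible
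and $\tsr(B)\le2$.
\end{Th}

Here $A$ is \emph{tsr boundedly divisible} (\cite[Section 4]{rf2}) if, for
some constant $K$, there are arbitrarily large integers $k$ and C*-algebras
$D_k$ with $A\cong M_k(D_k)$ and $\tsr(D_k)\le K$.

The proof rests on one estimate.

\begin{pro}\label{key}
Let $1\in A\subset B$ be of index-finite type with $\tsr(A)=1$. Suppose
that $B_2=u_1B+\dots+u_nB$ with $u_i\in A'\cap B_2$. Then $\tsr(pBp)\le n$
for every non-zero projection $p\in A$.
\end{pro}

\begin{proof}
Since $p$ commutes with each $u_i$, we have $pB_2p=\sum_iu_i\,pBp$. So the
bounded linear map
\[
T\colon(pBp)^n\to pB_2p,\qquad T(b_1,\dots,b_n)=\sum_iu_ib_i,
\]
is surjective, and hence open. By \eqref{corner} and Theorem \ref{basic},
the invertible elements of $pB_2p$ are dense. Therefore the tuples $b$ with
$T(b)$ invertible are dense in $(pBp)^n$. For such a tuple let $y\in pB_2p$
be the inverse of $T(b)$. Applying $E_2$ to $p=\sum_iyu_ib_i$ gives
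\[
p=\sum_iE_2(yu_i)\,b_i .
\]
As $E_2(yu_i)\in E_2(pB_2p)=pBp$, this says that $b\in Lg_n(pBp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By depth 2, there are $u_i,w_i\in A'\cap B_2$ such that
$\|1-\sum_{i=1}^nu_ie_2w_i\|<1$. The operator
\[
\sum_iu_ie_2w_i\colon\ x\longmapsto\sum_iu_iE_2(w_ix)
\]
is then invertible on $B_2$. Hence $B_2=u_1B+\dots+u_nB$.

For arbitrarily large $k$, the algebra $A$ contains $k\times k$ matrix
units $\{f_{st}\}$ with $\sum_sf_{ss}=1$. With $p=f_{11}$ we have
$B\cong M_k(pBp)$, and $\tsr(pBp)\le n$ by Proposition \ref{key}. Thus $B$
is tsr boundedly divisible with constant $n$. Taking $k\ge n$ in
Theorem~\ref{basic}\,(1) gives $\tsr(B)\le2$.
\end{proof}

For crossed products the elements $u_i$ can be written down, so there is no
need to check the depth.

\begin{coro}
Let $\alpha$ be an action of a finite group $G$ on a unital C*-algebra $A$
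with $\tsr(A)=1$, and put $B=A\rtimes_\alpha G$. Then $\tsr(pBp)\le|G|$ for
every non-zero projection $p\in A$. If $A$ is also tsr boundedly divisible,
for instance a UHF algebra, then $B$ is tsr boundedly divisible and
$\tsr(B)\le2$.
\end{coro}

\begin{proof}
The implementing unitaries $\lambda_g$ give a quasi-basis for the canonical
expectation onto $A$. They normalize $A$, so the projections
$u_g=\lambda_ge_1\lambda_g^*$ commute with $A$. From $B=\sum_g\lambda_gA$
we get $B_2=\sum_g\lambda_ge_1B=\sum_gu_gB$. Now apply Proposition
\ref{key} and the last paragraph of the proof of Theorem \ref{main}.
\end{proof}

\begin{rk}
Let $1\in C\subset D$ admit a conditional expectation, and suppose that
$D=u_1C+\dots+u_nC$. As in Proposition \ref{key}, the open surjection
$C^{nr}\to D^r$ given by the $u_i$ pulls $Lg_r(D)$ back into $Lg_{nr}(C)$.
Hence
\[
\tsr(C)\le n\tsr(D).
\]
For a quasi-basis of size $n$, this improves the bound $n\tsr(D)+(n-1)^2$
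of \cite[Corollary 2.3]{jopt}.

The inequality $\tsr(pBp)\le\tsr(pAp)+n-1$, which agrees with Proposition
\ref{key} when $\tsr(A)=1$, appears in the proof of \cite[Lemma 2.3]{os}.
The descent from $pB_2p$ to $pBp$ is attributed there to
\cite[Theorem 2.2]{jopt}, but that theorem bounds the stable rank of the
larger algebra. The estimate in the required direction is
\cite[Corollary 2.3]{jopt}, which suffices for the lemma with a larger
constant.
\end{rk}

\begin{rk}
As noted in \cite{ot1}, the number 2 in Theorem \ref{main} cannot be
lowered. There is a symmetry of $C[0,1]\otimes M_{2^\infty}$ whose crossed
product has stable rank two (\cite[Example 8.2.1]{bl2}).
\end{rk}

\section{Topological stable rank of inclusions of arbitrary depth}

A longer argument, which does not use the basic construction, gives a more
general result.

\begin{Th}\label{general}
Let $1\in A\subset B$ be of index-finite type, and suppose that $A$ has no
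non-zero finite dimensional representation. Then $\tsr(B)\le\tsr(A)+1$.
\end{Th}

The closest results we know are the bound $\tsr(B)\le\tsr(A)+m-1$ for a
quasi-basis of size $m$ (\cite[Theorem 2.2]{jopt}), and the bound
$\tsr(B)\le2$ in depth 2 when $A$ is simple and infinite dimensional with
stable rank one and property (SP) (\cite[Theorem 3.2]{ot2}; see also
\cite{os}). Our proof is a row reduction modelled on
\cite[Lemma 6.3]{rf1}. In place of matrix units it uses elements obtained
by cutting down near a pure state, in the spirit of \cite{aap}.

We need Kadison's transitivity theorem in the following form
(\cite[Theorem 2.8.3]{dix}). Let $\pi_1,\dots,\pi_l$ be pairwise
inequivalent irreducible representations of a C*-algebra. For each $k$ let
$T_k$ be a bounded operator on the space of $\pi_k$, and let $V_k$ be a
finite dimensional subspace. Then there is an element $a$ with
$\pi_k(a)|_{V_k}=T_k|_{V_k}$ for all $k$.

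\begin{lem}\label{small}
Under the hypotheses of Theorem \ref{general}, there are $a_j,w_j\in B$
$(1\le j\le N)$ such that $a_1+\dots+a_N=1$ and $Ba_j\subset Aw_j$.
\end{lem}

\begin{proof}
Call $a\in B$ \emph{small} if $Ba\subset Aw$ for some $w\in B$. In that
case $B(bac)\subset Awc$ for all $b,c\in B$, so the finite sums of small
elements form a two-sided ideal. Suppose that this ideal is proper. Then
some irreducible representation of $B$, on a Hilbert space $H$, annihilates
every small element. Fix a unit vector $\xi\in H$. By transitivity and
\eqref{qb}, $H=B\xi=\sum_iAv_i^*\xi$.

\smallskip
\emph{Claim.} $H=A\eta$ for some $\eta\in H$.

By the open mapping theorem there is a constant $M$ such that every unit
vector has the form $\sum_ic_iv_i^*\xi$ with $c_i\in A$ and $\|c_i\|\le M$.
So every non-zero projection $Q$ on $H$ commuting with $A$ satisfies
$1\le M\sum_i\|Qv_i^*\xi\|$. By Bessel's inequality there is no infinite
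orthogonal family of such projections. Hence $H$ is a finite direct sum of
irreducible representations of $A$, each of infinite dimension. Identify
equivalent summands with one another. Choose a non-zero vector in each
summand so that the vectors chosen in equivalent summands are linearly
independent. By transitivity their direct sum $\eta$ satisfies $A\eta=H$,
which proves the claim.

\smallskip
Write $\eta=z\xi$ with $z\in B$, and $v_i^*\xi=c_i\eta$ with $c_i\in A$.
The elements $l_i=v_i^*-c_iz$ and $h=\sum_il_i^*l_i$ annihilate $\xi$. Take
$\varepsilon>0$ with $\varepsilon\sum_i\|v_i\|<1$. Choose continuous
functions $f,g\colon[0,\infty)\to[0,1]$ with $f(0)=1$, $fg=f$, and $g=0$ on
$[\varepsilon^2,\infty)$. Then $\|l_ig(h)\|\le\varepsilon$, so the left
$A$-linear map
\[
\Phi\colon B\to B,\qquad\Phi(b)=b-\sum_iE(bv_i)\,l_i\,g(h),
\]
satisfies $\|\Phi-\mathrm{id}\|<1$ and is invertible. If $b\in Bf(h)$, then
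$b=bg(h)=\sum_iE(bv_i)v_i^*g(h)$, and therefore
\[
\Phi(b)=\sum_iE(bv_i)c_i\,zg(h)\in Azg(h).
\]
Thus $Bf(h)\subset A\,\Phi^{-1}(zg(h))$, and $f(h)$ is small. But
$f(h)\xi=\xi$, a contradiction.
\end{proof}

To obtain exact factorizations we use the familiar device of passing to the
sequence algebra $A_\infty=\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A)$.

\begin{lem}\label{polar}
Let $k$ be an integer with $k\ge\tsr(A)$. For any
$c_1,\dots,c_k\in A_\infty$ there are $d\ge0$ and $t_1,\dots,t_k$ in
$A_\infty$ with $c_i=t_id$ and $\sum_it_i^*t_i=1$. Moreover,
$\tsr(A_\infty)\le k$.
\end{lem}

\begin{proof}
Represent $(c_1,\dots,c_k)$ by a bounded sequence of tuples in $Lg_k(A)$.
In each term $d=(\sum_ic_i^*c_i)^{1/2}$ is invertible, and the elements
$t_i=c_id^{-1}$ satisfy $\sum_it_i^*t_i=1$. These sequences are bounded and
define the required elements. Finally, $(t_i(d+\varepsilon))_i$ lies in
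$Lg_k(A_\infty)$ for $\varepsilon>0$, and tends to $(c_i)_i$ as
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $r=\tsr(A)$ is finite. Let $S$ be the closure of
$Lg_{r+1}(B_\infty)$. A sequence representing an element of
$Lg_{r+1}(B_\infty)$ lies eventually in $Lg_{r+1}(B)$. So it suffices to
show that $S=(B_\infty)^{r+1}$. Note that $S$ is invariant under row
operations, that is, under adding a left multiple of one entry to another.

Take $a_j,w_j$ as in Lemma \ref{small}. By \eqref{qb} we have
$B_\infty=\sum_iA_\infty v_i^*$, and hence
$B_\infty a_j\subset A_\infty w_j$. Consider the left ideals
\[
L_j=\{x\in B_\infty: xa_1=\dots=xa_j=0\}\qquad(0\le j\le N).
\]
We show by downward induction on $j$ that
\begin{equation}\label{ind}
(1+x_0,x_1,\dots,x_r)\in S\quad\text{for all }x_0,\dots,x_r\in L_j .
\end{equation}
Since $L_N=0$, this holds for $j=N$. Since $L_0=B_\infty$, the case $j=0$
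proves the theorem.

Assume \eqref{ind} for some $j\ge1$, and let $x_0,\dots,x_r\in L_{j-1}$. By
Lemma \ref{polar} we can write $x_ia_j=t_idw_j$ with $t_i,d\in A_\infty$
and $\sum_{i=0}^rt_i^*t_i=1$. Then $y=\sum_{i=0}^rt_i^*x_i$ lies in
$L_{j-1}$, and $ya_j=dw_j$. By the same lemma we can choose
$(t_1',\dots,t_r')\in Lg_r(A_\infty)$ arbitrarily close to
$(t_1,\dots,t_r)$. For $1\le i\le r$ put
\[
x_i'=x_i+(t_i'-t_i)y\in L_{j-1},\qquad\text{so that}\quad x_i'a_j=t_i'dw_j .
\]
Choose $s_i\in A_\infty$ with $\sum_{i=1}^rs_it_i'=t_0$. Then
$z=x_0-\sum_{i=1}^rs_ix_i'$ satisfies $za_j=0$, so $z\in L_j$. Row
operations give
\[
(1+x_0,x_1',\dots,x_r')\ \to\ (1+z,x_1',\dots,x_r')\ \to\
(1+z,-x_1'z,\dots,-x_r'z).
\]
The last tuple is in $S$ by \eqref{ind}, and hence so is the first. Letting
$t_i'\to t_i$ we obtain $(1+x_0,x_1,\dots,x_r)\in S$.
\end{proof}

\begin{coro}
Let $1\in A\subset B$ be of index-finite type. If $A$ is tsr boundedly
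divisible, then so is $B$, and $\tsr(B)\le2$.
\end{coro}

\begin{proof}
There is a constant $K$ such that, for arbitrarily large $k$, the algebra
$A$ contains $k\times k$ matrix units $\{f_{st}\}$ with $\sum_sf_{ss}=1$
and $\tsr(pAp)\le K$, where $p=f_{11}$. In particular $A$ has no non-zero
finite dimensional representation. Since $A\cong M_k(pAp)$, the same is
true of $pAp$. The elements $pv_if_{s1}$ give a quasi-basis for
$E\colon pBp\to pAp$ (a computation due to Watatani, compare
\cite[Proposition 4.1]{ot1}). Indeed, for $b\in pBp$,
\[
\sum_{i,s}E(b\,pv_if_{s1})f_{1s}v_i^*p=\sum_iE(bv_i)v_i^*p=b,
\]
and the other identity follows by taking adjoints. Theorem \ref{general}
now gives $\tsr(pBp)\le K+1$. As $B\cong M_k(pBp)$, the algebra $B$ is tsr
boundedly divisible, and $\tsr(B)\le2$ by Theorem~\ref{basic}\,(1).
\end{proof}

\end{document}
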